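# Gravitational waves from inspiraling compact binaries: detection and mass errors with any number of harmonics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Post-Newtonian (PN) amplitude corrections add orbital harmonics to the signal of an inspiraling binary. Their effect on detection and mass measurement has been evaluated numerically for a few harmonics and a few phase parameters. We determine it analytically for any number of harmonics, in the limit of many cycles and for a band-limited detector. The match with a restricted template is the largest of the single-harmonic contributions. When unknown phase coefficients up to relative order $v^n$ are marginalized, the Fisher error on the masses grows exponentially with $n$. The rate is explicit and decreases with each added harmonic, so the gain over the restricted approximation is itself exponential. With all harmonics included, the exponential growth of the error disappears. Its logarithm is then asymptotic to $\frac76[\frac{480}{7}(f_-/f_e)\,n^6\ln n]^{1/7}$, where $f_-$ is the low-frequency cutoff and $f_e$ the final quadrupole frequency. A single formula covers all intermediate cases.

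## 1 Introduction

The masses of a compact binary are measured mainly from the phase of its gravitational-wave signal. In the restricted PN approximation this phase is read from the quadrupole harmonic alone.

Sintes and Vecchio [1] added the two harmonics that enter at 0.5PN order. They found numerically that the fitting factor of restricted templates is close to the quadrupole share of the signal-to-noise ratio (SNR), and that it multiplies the match of a discrete bank. They also found mass errors smaller by a factor of about two.

Later work reached higher amplitude orders [2–4], up to eight harmonics with three independent PN phase coefficients [5]. The reported gains range from very little [6] to almost two orders of magnitude for heavy systems [5]; see [7] for a recent forecast. The smallness of the overlaps between harmonics is used in [8] and checked numerically in [9]. It is also known that a higher harmonic carries information from an earlier stage of the inspiral [10, 11].

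Many phase coefficients must be left free in multi-parameter tests of PN theory [12] (see also [13]), and when unknown higher orders are marginalized to avoid bias [14]. We know of no general law for the gain from amplitude corrections as the numbers of harmonics and of free coefficients increase.

Here we derive that law, with matching upper and lower bounds. We also prove the two detection relations of [1] and find where the second fails. Orbits are circular, spins are neglected and $G=c=1$.

## 2 The wave-form

Let $m=m_1+m_2$, $\eta=m_1m_2/m^2$ and $\mathcal M=m\eta^{3/5}$. In the stationary phase approximation [3, 8], a signal with $K$ harmonics is $h=\sum_{k=1}^K h_k$, where

$$
\tilde h_k(f)=A_k(v)\,e^{ik\Psi(v)/2},\qquad v=(2\pi mf/k)^{1/3}\le b, \tag{1}
$$

$$
\Psi(v)=\frac{2t_cv^3}{m}-\phi_c+Nv^{-5}\,[1+O(v^2)],\qquad N=\frac{3}{128\eta}. \tag{2}
$$

The inspiral ends at $v=b<1$, and we put $f_e=b^3/(\pi m)$. Through 3.5PN order, the bracket in (2) is a polynomial in $v$ plus $\ln v$ times another polynomial.

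Write $c=\cos\iota$ and $s=\sin\iota$ for the inclination $\iota$. For $k\ge2$ the leading term of each amplitude is [15]

$$
A_k=(-1)^k\mathcal A\,\mathcal P\,v^{-7/2}\sqrt{\frac2k}\;\frac{2(k/2)^k}{k!}\;\frac{m_1^{k-1}+(-1)^km_2^{k-1}}{m^{k-1}}\,(sv)^{k-2}. \tag{3}
$$

Here $\mathcal P=(1+c^2)F_++2icF_\times$ contains the beam patterns, and $\mathcal A$ is an overall amplitude. We take $m_1>m_2$, $sc\ne0$ and $\mathcal P\neq0$.

The label $K=2$ will denote the restricted wave-form, that is, $h_2$ alone with amplitude (3). The model of [1] has $K=3$, the 3PN amplitude has $K=8$, and we allow $K=\infty$.

The noise spectrum $S$ is bounded above and below by positive constants on $[f_-,f_+]$, and no other frequencies are used. We take $f_-<f_e\le f_+$ and $f_+>3f_-/2$. Harmonic $k$ is then observed for $v$ in

$$
I_k=\big[a_k,\ \min\{b,\ a_k(f_+/f_-)^{1/3}\}\big],\qquad a_k=(2\pi mf_-/k)^{1/3}. \tag{4}
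$$

For $k\ge2$ consecutive intervals overlap, and $I_2,\dots,I_K$ cover $[a_K,b]$.

We use only two properties of the amplitudes.

**(A1)** Each $A_k$ is smooth in the parameters. It is analytic in $v\in(0,b]$, as are its parameter derivatives, and for $k\ge2$ it has no zero on $I_k$. For $k=2,3$, the relative correction to (3) and its first derivatives with respect to the orientation vanish as $v\to0$.

**(A2)** As $k\to\infty$, $\ln|A_k|=-(1+o(1))\frac k3\ln k$ uniformly on $I_k$. The first parameter derivatives of $A_k$ obey the corresponding upper bound.

The amplitudes (3) have both properties. Indeed $v$ is comparable to $k^{-1/3}$ on $I_k$, and the remaining factors lie between $e^{-Ck}$ and $e^{Ck}$. Here and below, $C$ denotes a positive constant whose value may change. Property (A2) survives PN correction factors of size $e^{\pm o(k\ln k)}$, and is needed only when $K$ is unbounded.

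## 3 Formalism

We use the inner product $(g|h)=4\,\mathrm{Re}\int_{f_-}^{f_+}\tilde g^*\tilde h\,df/S$, and write $\rho=\|h\|$ and $\rho_k=\|h_k\|$. A restricted template is $\tilde u=f^{-7/6}e^{i\Theta}$ on $[f_-,f_e]$. The match $M(h,u)$ is the normalized inner product, maximized over the template's time and phase. The fitting factor $FF$ is its supremum over the template family.

We work in the limit of many cycles, $N\to\infty$. The amplitudes, the bracket in (2) and their derivatives are fixed or convergent in this limit, as they are when $\eta\to0$ at fixed $m$ and $\rho$.

The template phases and the phases $\Theta_k(f)=k\Psi/2$ all lie in one finite-dimensional space $\mathcal W$, spanned by functions $f^{j/3}$ and $f^{j/3}\ln f$. For integrable $g$,

$$
\int_{f_-}^{f_+}g\,e^{i\Theta}df\to0\quad\text{as }\Theta\to\infty\text{ in }\mathcal W\text{ modulo constants}. \tag{5}
$$

To see this, pass to a subsequence along which $\Theta'/\|\Theta'\|_\infty$ converges. Its limit is analytic and nonzero, so it has finitely many zeros. Approximate $g$ in $L^1$ by a smooth function supported away from these zeros, and integrate by parts.

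A change of the phase parameters at fixed $f$ has the form

$$
\delta\Psi=v^{-5}q(v),\qquad q=p(v)+r(v)\ln v, \tag{6}
$$

with real polynomials $p$ and $r$. The coefficients $p_5$ and $p_8$ include $\delta\phi_c$ and $\delta t_c$. Fix $J\ge8$, require $\deg r\le J$, and call $(p_0,\dots,p_J;r_0,\dots,r_J)$ the *jet* of $q$.

A model for the low PN orders confines the jet to a linear space $L$. Leaving the higher coefficients free up to order $n$ gives

$$
V_n=\{q:\ \deg p\le n,\ \ \mathrm{jet}(q)\in L\}.
$$

Three examples, all with $J=8$, are the following.

- For the 2PN phase of [1], $L$ is spanned by the two mass derivatives and $v^5,\dots,v^8$.
- For the 3.5PN phase, it is spanned by the two mass derivatives, $v^5$ and $v^8$.
- For a test in which every non-logarithmic coefficient is free, $L=\{r=0\}$.

The quantity to be measured is any fixed nonzero linear function $\ell$ on $L$. Examples are $N\,\delta\ln\mathcal M=-3p_0/5$ and $N\,\delta\ln\eta$.

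For $K\ge3$, let $x\in\mathbb R^3$ be a change in the orientation parameters $(\mathcal AF_+,\mathcal AF_\times,\iota)$, which are equivalent to those of [1]. For $K=2$ only $\mathcal A$ is varied. As usual, the cutoffs are not differentiated.

A fixed $q$ changes the masses, and hence the amplitudes, by a relative amount $O(1/N)$. Cross terms between harmonics vanish by (5). The Fisher quadratic form therefore tends to

$$
\Gamma(q,x)=\sum_k\Big\|\Big(\frac{ik}{2}v^{-5}qA_k+x\cdot\nabla A_k\Big)e^{ik\Psi/2}\Big\|^2 . \tag{7}
$$

Changing variables from $f$ to $v$ in each term gives $\Gamma(q,0)=\|q\|_w^2\equiv\int_0^bq^2w\,dv$, with

$$
w(v)=\frac{3}{2\pi m\,v^8}\sum_{k:\ v\in I_k}\frac{k^3|A_k(v)|^2}{S(kv^3/2\pi m)}. \tag{8}
$$

The sum runs over the harmonics retained. The fully marginalized error on $\ell$, and the error for known orientation, are respectively

$$
\hat\sigma_{n,K}=\sup_{q\in V_n,\ \Gamma(q,x)\le1}\ell(q),\qquad 
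\sigma_{n,K}=\sup_{q\in V_n,\ \|q\|_w\le1}\ell(q). \tag{9}
$$

For the chirp mass, for example, $\Delta\mathcal M/\mathcal M\sim\hat\sigma_{n,K}/N$.

**Lemma 1.** *We have $\sigma\le\hat\sigma\le C\sigma$, uniformly in $n$ and $K$. If $K$ is fixed and $\sigma\to\infty$ with $n$, then $\hat\sigma/\sigma\to1$.*

*Proof.* For $K=2$, amplitude and phase variations are orthogonal, so $\hat\sigma=\sigma$.

For $K\ge3$ we first show that $\Gamma(q,x)\ge|x|^2/C$. Keep only harmonics 2 and 3 on $I_2\cap I_3$, and minimize over the real number $q(v)$ at each $v$. This leaves a nonnegative quadratic form in $x$, independent of $n$ and $K$.

If this form vanishes at $x$, then $\delta\ln A_2$ is imaginary and $\delta\ln A_3=\frac32\delta\ln A_2$ on that interval. By (A1) these identities extend to $v\to0$. There they read $\delta\ln(\mathcal{AP})=i\alpha$ and $\delta\ln s=i\alpha/2$, with $\alpha$ real. Hence $\alpha=0$, and $c\ne0$ gives $x=0$. The form is thus positive definite.

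Now write (7) as $\|X_q+Y_x\|^2$ in the direct sum over harmonics. Let $g_n\in X_{V_n}$ represent $\ell$, so that $\|g_n\|=\sigma$. If $\Gamma(q,x)\le1$, then $|x|\le C$ and

$$
\ell(q)=(g_n|X_q+Y_x)-(g_n|Y_x)\le\sigma+\sup_{|x|\le C}|(g_n|Y_x)|\le C\sigma .
$$

For each fixed $q$ we have $(g_n/\sigma|X_q)=\ell(q)/\sigma\to0$ when $\sigma\to\infty$. The unit vectors $g_n/\sigma$ lie in the closed span of the $X_q$, so they tend weakly to zero. The supremum above is then $o(\sigma)$. ∎

## 4 Results

We begin with the fitting factor and the match of a bank of restricted templates.

**Result 1.** *As $N\to\infty$, uniformly over all templates with phase in $\mathcal W$,*

$$
M(h,u)=\max_k\frac{\rho_k}{\rho}\,M(h_k,u)+o(1). \tag{10}
$$

*Suppose also that $K$ is finite, $A_2$ is given by (3), and $1/S$ has bounded variation. Suppose that, in the limit, the frequency sweep is strictly monotonic and $\rho_2>\rho_k$ for $k\neq2$. If the family contains the template $u_0$ with the true phase, then*

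$$
FF=\rho_2/\rho+O(1/N),\qquad M(h,u)=FF\cdot M(u_0,u)+O(1/N). \tag{11}
$$

*The second relation holds uniformly over templates with $M(u_0,u)$ above any fixed positive number.*

*Proof.* By (A2), harmonics beyond a large fixed order contribute arbitrarily little, so we may take $K$ finite. The coefficient of $f^{-5/3}$ in $\Theta_k$ is $N(k/2)^{8/3}(\pi m)^{-5/3}$. The template's coefficient does not depend on its time or phase, and it differs by at least $N/C$ from all but at most one of these numbers. By (5), all but at most one of the normalized overlaps with the $h_k$ are uniformly $o(1)$. This proves (10).

Consider next a template whose overlap is near the supremum defining $FF$. Since $\rho_2>\rho_k$, its overlap with $h_2$ stays away from zero. The same holds for a template with $M(u_0,u)$ bounded below, at the time shift that maximizes either match in (11). In both cases (5) shows that $\Theta-\Theta_2$ is bounded modulo constants.

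Now $\Theta_k'(f)/2\pi$ is the time at which harmonic $k$ reaches frequency $f$. Monotonicity gives $|\Theta_k'-\Theta'|\ge N/C$ on the common support for $k\ne2$, while second derivatives are $O(N)$. One integration by parts bounds these overlaps by $O(1/N)$, which proves (11). ∎

Equations (11) are the relations observed in [1]. The product rule does not hold over the whole bank. For $k\ge3$, the template with parameters $(2m/k,2\eta/k)$ has the same $v$ and the same phase prefactor as $h_k$. Their phase difference converges as $\eta\to0$. Thus $M(h,u)$ has a positive limit although $M(u_0,u)\to0$.

We next consider the mass errors. For real $k\ge2$ define

$$
R_k=\frac{\sqrt b+\sqrt{a_k}}{\sqrt b-\sqrt{a_k}}=\frac{1+(2f_-/kf_e)^{1/6}}{1-(2f_-/kf_e)^{1/6}}, \tag{12}
$$

and for large $n$ let $k_n$ be the solution of $n\ln R_k=\frac58k\ln k$.

**Result 2.** *For every $L$ and $\ell$, as $n\to\infty$ and uniformly in $2\le K\le\infty$,*

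$$
\ln\hat\sigma_{n,K}=(1+o(1))\Big[n\ln R_k+\frac5{48}\,k\ln k\Big],\qquad k=\min(K,k_n). \tag{13}
$$

For fixed $K$, the gain $G_{n,K}=\hat\sigma_{n,2}/\hat\sigma_{n,K}$ therefore satisfies $G_{n,K}^{1/n}\to R_2/R_K$. Comparing at equal SNR instead of equal distance changes it only by a bounded factor. For $f_e=5f_-$, Eq. (12) gives $R_2\simeq7.50$, $R_3\simeq6.01$ and $R_8\simeq4.09$. The gain then grows by a factor of about $1.25$ per free coefficient with three harmonics, and $1.83$ with eight.

For large $k$ we have $\ln R_k\sim Bk^{-1/6}$, with $B=2(2f_-/f_e)^{1/6}$. Hence $\ln k_n\sim\frac67\ln n$, and (13) gives

$$
k_n\sim\Big(\frac{28Bn}{15\ln n}\Big)^{6/7},\qquad
\ln\hat\sigma_{n,\infty}\sim\frac76\Big[\frac{480}{7}\,\frac{f_-}{f_e}\,n^6\ln n\Big]^{1/7}. \tag{14}
$$

The full set of harmonics thus removes the exponential growth present at every finite amplitude order. The constant depends neither on the orientation nor on the shape of $S$.

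The number $k_n$ is also sharp. For $K\sim\tau k_n$ with $0<\tau\le1$, the bracket in (13) is asymptotic to $(\tau^{-1/6}+\tau/6)\,n\ln R_{k_n}$, which decreases strictly up to $\tau=1$.

To prove Result 2 we first solve the extremal problem for a model weight. We use two standard ideas of weighted potential theory: the Mhaskar–Rakhmanov–Saff choice of an effective endpoint, and the discretization of an equilibrium measure [16, 17]. Related extremal problems for weights with a deep zero are treated in [17–19]. All estimates needed here are derived below.

For $0<a\le a_2$, put

$$
v(z)=\frac{a+b}2-\frac{b-a}4\Big(z+\frac1z\Big)=\frac{b-a}{4z_0}(1-z_0z)\Big(1-\frac{z_0}z\Big),\qquad z_0=\frac{\sqrt b-\sqrt a}{\sqrt b+\sqrt a}. \tag{15}
$$

This maps the punctured unit disc onto $\mathbb C\setminus[a,b]$. It sends $(0,z_0]$ to $(-\infty,0]$ and $(z_0,1)$ to $(0,a)$.

Let $Q(v)=\lambda(a/v)^3$ with $\lambda\ge0$. The product form in (15) shows that, for $z_0<|z|<1/z_0$,

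$$
Q=\tfrac12[H(z)+H(1/z)],\qquad H(z)=\sum_{j\ge0}H_jz^j,\qquad H_j\ge0 .
$$

In particular $\mathrm{Re}\,H=Q$ on the unit circle. Set $E=n\ln(1/z_0)+H(z_0)$.

**Lemma 2.** *Let $n\geq 2$, $a\ge1/n$ and $H'(1)\le n$. For a weight $w$, define $\sigma$ as in (9), using the space $V_{n+J}$.*

*(i) If $w\le e^{-2Q}$, and either $w=0$ on $(0,a)$ or $H'(1)=n$, then $\sigma\ge n^{-C}e^E$.*

*(ii) If $w\ge e^{-2Q}$ on $[a,b]$, then $\sigma\le n^Ce^E$.*

*The constant $C$ does not depend on $n$, $a$ or $\lambda$.*

*Proof of (i).* We construct a polynomial that equals one at the origin and is small in the weighted norm. We then adjust its jet.

On $[a,b]$, parametrized by $t=v(e^{i\theta})$ with $0\le\theta\le\pi$, define

$$
d\nu=\frac1\pi\Big(n-\sum_jjH_j\cos j\theta\Big)d\theta .
$$

This measure has mass $n$, and its density lies between $0$ and $2n/\pi$. Integrating the expansion

$$
\ln|v(z)-t|=\ln\frac{b-a}{4|z|}-2\sum_{j\ge1}\frac{\mathrm{Re}\,z^j}{j}\cos j\theta
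$$

shows that $\int\ln|v-t|\,d\nu(t)$ differs by a constant from

$$
U(v)=n\ln(1/|z|)+\mathrm{Re}\,H(z).
$$

We have $U(0)=E$ and $U=Q$ on $[a,b]$. If $H'(1)=n$, then on $(0,a)$, writing $z=e^{-y}$,

$$
Q-U=\sum_jH_j(\sinh jy-jy)\ge0 .
$$

Choose $a=t_0<\dots<t_n=b$ so that each subinterval has $\nu$-mass one, and put

$$
P(v)=\prod_{i=1}^{n-1}(1-v/t_i).
$$

Given $v\in(0,b]$, let $I$ be the subinterval containing $v$, or the first one if $v<a$. Comparing each node with the adjacent subinterval on the side away from $v$ gives

$$
\sum_{i=1}^{n-1}\ln|v-t_i|\le\int\ln|v-t|\,d\nu-\int_I\ln|v-t|\,d\nu .
$$

An interval of length $y$ has $\nu$-mass at most $Cn\sqrt y$. Therefore

$$
-\int_I\ln|v-t|\,d\nu\le2\ln n+\int_0^\infty\nu\{|v-t|<n^{-2}e^{-y}\}\,dy\le2\ln n+C .
$$

Comparing each node with the subinterval to its left, and using $b<1$, gives $\sum_{i=1}^{n-1}\ln t_i\ge\int\ln t\,d\nu$. Hence

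$$
P(0)=1,\qquad |P|\le Cn^2e^{Q-E} \tag{16}
$$

on $[a,b]$, and on all of $(0,b]$ if $H'(1)=n$.

To include the logarithmic terms, define

$$
\Lambda(v)=-\int_0^\infty\frac{dt}{P(-t)(v+t)} .
$$

Since $P(-t)\ge1+t$, we have $|\Lambda|\le C|\ln v|$ on $(0,b]$. Moreover,

$$
Z(v)\equiv P(v)\Lambda(v)-\ln v=-\int_0^\infty\Big[\frac{P(v)-P(-t)}{P(-t)(v+t)}+\frac1{1+t}\Big]dt
$$

is a polynomial of degree at most $n-2$.

On $[a/n^2,a]$ we have $0\le P\le1$, so $|Z|\le C\ln n$ there. Chebyshev's bound on the growth of a polynomial outside an interval extends this estimate to $[0,a]$. Markov's inequality, $\max|Z'|\le(2n^2/a)\max|Z|$ on $[0,a]$, applied repeatedly, bounds the coefficients of $Z$ through order $J$ by $n^C$. The $j$th Taylor coefficient of $1/P$ is at most $(n/a)^j$.

Given a jet $(p;r)$, let $T$ be the degree-$J$ Taylor polynomial of $(p-rZ)/P$. Then

$$
q=P\,(T+r\Lambda)=PT+rZ+r\ln v \tag{17}
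$$

has that jet, and its polynomial part has degree at most $n+J$. By (16), under the hypotheses of (i),

$$
\|q\|_w\le n^Ce^{-E}\,|\mathrm{jet}(q)| . \tag{18}
$$

Taking a fixed jet in $L$ with $\ell=1$ proves (i).

*Proof of (ii).* Write $\|q\|_0^2=\int_a^bq^2e^{-2Q}dv$ and $d=n+J$. It suffices to show that $|\mathrm{jet}(q)|\le n^Ce^E\|q\|_0$.

We first bound the coefficient norm $|r|$. Consider

$$
\mathcal I=\frac1{2\pi i}\oint_{|z|=1}q(v(z))\,r(v(z))\,z^{d+J}(1-z^2)e^{-H(z)}dz .
$$

On the circle, $|1-z^2||dz|=4|dv|/(b-a)$. The Cauchy–Schwarz inequality gives $|\mathcal I|\le C|r|\,\|q\|_0$.

The polynomial part of $q$ contributes nothing to $\mathcal I$, because its integrand is analytic in the disc. Collapsing the contour onto the cut of $\ln v(z)$ gives

$$
|\mathcal I|=\int_0^{z_0}r(v(z))^2z^{d+J}(1-z^2)e^{-H(z)}dz .
$$

Keep only the segment $z_0(1-1/n)\le z\le z_0$. There $z^{d+J}e^{-H}\ge e^{-E}/C$, since $H$ is increasing and $z_0\geq 1/R_2$. Also $1-z_0\ge n^{-1/2}$, so the image of the segment contains $[-y,0]$ with $y=n^{-3/2}/C$. Using $(1-z^2)dz=4z^2dv/(b-a)$ and $\int_{-y}^0r^2dv\ge y^{2J+1}|r|^2/C$, we obtain

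$$
|r|\le n^Ce^E\|q\|_0 .
$$

Now subtract from $q$ the function (17) with jet $(0;r)$. The difference is a polynomial $\bar p$ of degree at most $d$, with the same $p_0,\dots,p_J$ as $q$. Applying (18) to the weight $e^{-2Q}$ restricted to $[a,b]$ gives $\|\bar p\|_0\le n^C\|q\|_0$.

Cauchy's formula for the analytic function $z^d\bar p(v(z))(1-z^2)e^{-H(z)}$ yields

$$
|\bar p(v(z))|\le C\|\bar p\|_0\,\frac{z^{-d}e^{H(z)}}{(1-z)^2},\qquad0<z<1 .
$$

On the segment used above, this gives $|\bar p|\le n^Ce^E\|q\|_0$ throughout $[-y,0]$. Markov's inequality on $[-y,0]$ gives a bound of the same form for $p_0,\dots,p_J$. ∎

To apply the lemma we need $H(z_0)$ and $H'(1)$ for small $a$. By Poisson's formula, $H(z_0)=\int Q\,d\omega$, where

$$
d\omega=\frac{\sqrt{ab}\;dv}{\pi v\sqrt{(v-a)(b-v)}} . \tag{19}
$$

Under $\omega$, the variable $a/v$ has the arcsine distribution on $[a/b,1]$. Its third moment tends to $5/16$ as $a\to0$.

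Fejér's integral gives

$$
H'(1)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\lambda-Q(v(e^{i\theta}))}{1-\cos\theta}\,d\theta,\qquad v(e^{i\theta})=a+(b-a)\sin^2\frac\theta2 .
$$

Substitute $\theta=2y\sqrt{a/b}$ and use dominated convergence, together with $\int_{-\infty}^\infty[1-(1+y^2)^{-3}]y^{-2}dy=15\pi/8$. Since $\ln(1/z_0)\sim2\sqrt{a/b}$, we find

$$
H(z_0)\sim\frac5{16}\lambda,\qquad H'(1)\sim\frac{15}8\,\frac{\lambda}{\ln(1/z_0)}\qquad(a\to0). \tag{20}
$$

*Proof of Result 2.* By Lemma 1 we may replace $\hat\sigma$ by $\sigma$. Denote the bracket in (13) by $E_*$. It is at least $n^{5/6}/C$, so factors $n^C$ are negligible. Shifting $n$ by $J$ changes it by a relative amount $o(1)$. For uniformity, it suffices to treat sequences along which $K$ is constant or tends to infinity.

If $K$ is finite and constant, $w$ lies between positive constants on $[a_K,b]$ and vanishes below $a_K$. Lemma 2 with $a=a_K$ and $\lambda=0$ gives

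$$
\ln\sigma_{n,K}=n\ln R_K+O(\ln n).
$$

Now let $K\to\infty$, or $K=\infty$, so that $k=\min(K,k_n)\to\infty$. Put $\kappa(v)=2\pi mf_-/v^3$, so that $\kappa(a_k)=k$. The harmonics in (8) have orders between $\kappa$ and $\kappa f_+/f_-$. For $v\ge a_K$ they include the order $\max(2,\lceil\kappa\rceil)$. By (A1) and (A2), for each small $\epsilon>0$,

$$
C_\epsilon^{-1}e^{-\frac23(1+\epsilon)\kappa\ln\kappa}\le w\le C_\epsilon\,e^{-\frac23(1-\epsilon)\kappa\ln\kappa}\quad\text{on }[a_K,b], \tag{21}
$$

uniformly in $K$.

For the upper bound, take $\xi=(1-\epsilon)k$, $a=a_\xi$ and $Q=\frac13(1+\epsilon)\kappa\ln\xi$. On $[a,b]$ we have $\kappa\le\xi$, so $w\ge e^{-2Q}/C_\epsilon$. From (20) and $k\le k_n$,

$$
H'(1)\le(1+\epsilon)(1-\epsilon)^{7/6}(1+o(1))\,n<n .
$$

Lemma 2(ii) applies, with $E=(1+O(\epsilon)+o(1))E_*$.

For the lower bound, take $Q=\frac13(1-\epsilon)^2\kappa\ln k$. Where $\kappa\ge k^{1-\epsilon}$, Eq. (21) gives $w\le C_\epsilon e^{-2Q}$. Elsewhere $w$ is bounded and $Q\le k^{1-\epsilon}\ln k=o(E_*)$. Hence $w\le e^{o(E_*)}e^{-2Q}$ on all of $(0,b]$.

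With $a=a_\xi$, the quantity $H'(1)$ is continuous in $\xi$, and by (20) it is less than $n$ at $\xi=k$. Increase $\xi$ from $k$ until either $\xi=K$ or $H'(1)=n$. If $K\le k_n$, this stops at once. Otherwise $k=k_n$ and

$$
H'(1)\sim(1-\epsilon)^2(\xi/k)^{7/6}\,n ,
$$

so it stops at $\xi\le(1+O(\epsilon)+o(1))k$. In either case Lemma 2(i) applies, again with $E=(1+O(\epsilon)+o(1))E_*$.

Letting $n\to\infty$ and then $\epsilon\to0$ proves (13). ∎

At a fixed amplitude order, the prefactor can also be found when all non-logarithmic coefficients are free.

**Result 3.** *Let $K$ be finite, $L=\{r=0\}$ and $\ell=p_0$. With $a=a_K$ in (19), define*

$$
\Sigma_{n,K}^2=\frac{b-a}{8\pi ab}\,R_K^{2n+2}\exp\Big(-\int_a^b\ln w\,d\omega\Big). \tag{22}
$$

*Then $\hat\sigma_{n,K}/\Sigma_{n,K}\to1$ as $n\to\infty$. For known orientation, $\sigma_{n,K}\le\sqrt2\,\Sigma_{n,K}$ at every $n$.*

*Proof.* Let $D(z)$ be the outer function with $D(0)>0$ and $|D|^2=\frac12(b-a)\,w\,|\sin\theta|$ on the unit circle. Poisson's formula gives

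$$
(1-z_0^2)D(z_0)^2=\frac{(b-a)(1-z_0^2)^2}{4}\,e^{\int\ln w\,d\omega}=\frac{4ab\,z_0^2}{b-a}\,e^{\int\ln w\,d\omega}.
$$

If $\pi_j$ are the orthonormal polynomials of $w$, then $\sigma^2=\sum_{j\le n}\pi_j(0)^2$. Szegő's theorem [20, Theorem 12.1.2] states that, when $\ln w$ is integrable in $\theta$,

$$
|\pi_j(v(z))|\sim\frac{|z|^{-j}}{\sqrt{2\pi}\,|D(z)|}\qquad(0<|z|<1).
$$

Summing at $z=z_0$ and using Lemma 1 proves the first claim.

For the second, let $\deg p\le n$. The function $F=z^np(v(z))D(z)$ has mean square $\|p\|_w^2/\pi$ on the circle. The Cauchy–Schwarz inequality for its Taylor series gives $|F(z_0)|^2\le\|p\|_w^2/[\pi(1-z_0^2)]$, which is the stated bound. ∎

Equation (22) shows why harmonics that carry little SNR can matter for the masses: their strength enters through $\ln w$. If all $A_k$ with $k\ne2$ are multiplied by a small factor $\varepsilon$, their share of $\rho^2$ is $O(\varepsilon^2)$. The prefactor of the large-$n$ gain, however, falls only as $\varepsilon^\gamma$, where

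$$
\gamma=\omega([a_K,a_2])=\frac2\pi\arctan\sqrt{\frac{b\,(a_2-a_K)}{a_K\,(b-a_2)}} .
$$

For three harmonics and $f_e=5f_-$, this gives $\gamma\simeq0.34$.

Results 2 and 3 concern Fisher errors without priors, and so describe high SNR, as does the analysis of [1]. The limit $N\to\infty$ is taken before $n\to\infty$. The low-frequency cutoff is sharp, and the number of free logarithmic terms is fixed. Equation (14) is proved for the amplitudes (3) and for any corrected amplitudes satisfying (A1) and (A2); we have not derived (A2) from the exact field equations. It is an asymptotic law, and should not be used as a numerical estimate at small $n$.
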